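\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Coherent forward scattering in disordered wires of all ten symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The forward scattering peak of a quenched atomic cloud measures spectral
correlations. In wires its time dependence is known for the three
Wigner--Dyson classes. We obtain the underlying two-level correlation function
exactly for isotropic white noise wires of all ten symmetry classes, with any
number of channels and at any two energies. In the chiral unitary class it is a
single integral of Bessel functions, valid at any distance from the topological
transitions, and it contains the known unitary peak as a special case. At the
transition of a single channel wire, the contrast for atoms with energies below
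$E_0$ rises from $2/3$ to one as $1-\frac13(\ln E_0/\ln t)^2$.
\end{abstract}

\maketitle

Few signatures of strong Anderson localization can be both measured and
calculated as functions of time. One is the coherent forward scattering peak,
which grows in the momentum distribution of a plane wave released into
disorder~\cite{Karpiuk} and has been seen with cold atoms in driven
lattices~\cite{exp}. For a thick wire without time reversal symmetry, Micklitz,
M\"uller and Altland~\cite{MMA} found its contrast to be
\begin{equation}\label{known}
\mathcal K(t)=I_0(2t_H/t)\,e^{-2t_H/t},
\end{equation}
where $t_H$ is the Heisenberg time of a localization volume. The contrast is the
spectral form factor~\cite{Lee}. Marinho and Micklitz~\cite{MM} computed it for
thick orthogonal and symplectic wires, using the $\sigma$-model zero modes of
Khalaf and Ostrovsky~\cite{KO}.

These results concern spectra that are statistically the same at all energies.
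The seven chiral and superconducting classes~\cite{AZ} are different. Their
correlations depend on two energies separately, and their localization length
diverges at topological transitions~\cite{BMSA,Sinai}, which atomic wires can
realize~\cite{Meier}. The mean density of states and the Lyapunov exponents of
such wires have been studied extensively~\cite{Dyson,Titov,Grabsch}, as have the
fluctuations of a single channel at one energy~\cite{Ramola}. Reference~\cite{KO}
leaves the extension of its method to these classes open, and we know of no
exact two-energy correlation function for them with an arbitrary channel number.

In this paper we derive that function for all ten classes at once,
Eq.~\eqref{main}. We evaluate it for chiral unitary wires, Eq.~\eqref{AIII},
recover Eq.~\eqref{known} from it, and find the law that replaces
Eq.~\eqref{known} at a critical point, Eq.~\eqref{crit}. No $\sigma$-model is
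used. The derivation combines a Darboux transformation~\cite{ZS} with a
reversibility argument of the kind known in probability theory as Burke's
theorem~\cite{Burke}. The idea of trading a bulk susceptibility for a current
of an integrable flow is borrowed from generalized hydrodynamics~\cite{Spohn}.

{\it Model and observable:---}Consider a wire of length $L\to\infty$ with $N$
right and $N$ left moving channels, internal indices included. With $\hbar$ and
the velocity set to one,
\begin{equation}\label{H}
H=i\Sigma\,[\partial_x-V(x)],\qquad \Sigma=\mathrm{diag}(-1_N,1_N).
\end{equation}
Hermiticity means $V^\dagger\Sigma+\Sigma V=0$, that is, $V\in u(N,N)$. The
symmetry class restricts $V$ to the Lie algebra $\mathfrak g$ of its transfer
matrices~\cite{Titov}. All we need is that $\mathfrak g$ is the fixed set of
automorphisms of $u(N,N)$, namely time reversal, particle--hole and chiral
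symmetry, which send $i\Sigma$ to $\pm i\Sigma$.

Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Forward scattering,
$\mathfrak k$, is anti-Hermitian and commutes with $\Sigma$. Backscattering,
$\mathfrak p$, is Hermitian and anticommutes with it. With respect to the inner
product $(X,X')=\frac12\mathrm{Re}\tr X^\dagger X'$, the components of $V$ are
independent Gaussian white noises, of variance $g$ in $\mathfrak p$ and $g_f$ in
$\mathfrak k$. Stochastic equations are read in the Stratonovich sense. In the
three chiral classes the sublattice matrix $\tau\in\mathfrak p$ commutes with
$\mathfrak g$, and we allow a mean $\langle V\rangle=m\tau$. The ratio $\nu=m/g$
tunes the wire through its topological transitions. In the other classes
$\nu=0$.

Since energy now matters, we equip the quench with an energy filter $w$, as in
radio frequency loading~\cite{Volchkov}. The signal is
$\langle|\langle k_{\rm f}|\mathcal A|k_{\rm i}\rangle|^2\rangle$, with
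$\mathcal A=w(H)e^{-iHt}$. Its relation to spectral correlations is simplest
when $\mathfrak k$ rotates the right movers by all of $U(N)$, as in classes A,
AI, AII and AIII, and when forward scattering is strong, as in smooth speckle.
A gauge transformation removes the forward scattering and leaves the statistics
of the backscattering unchanged. It turns a plane wave into a random vector with
correlation length $\propto1/g_f$, and for $g_f\to\infty$ into complex Gaussian
white noise. For right movers in a given channel, Wick's theorem then makes the
signal proportional to
\[
\big\langle\tr(P\mathcal AP\mathcal A^\dagger)
+|\tr(Pe^{iqx}\mathcal A)|^2\big\rangle ,
\]
where $P$ projects on right movers and $q=k_{\rm i}-k_{\rm f}$.

Eigenstates of a closed wire carry no current, so $P$ has expectation value
$\frac12$ in each. The first term, averaged over the two final directions, is
therefore $\frac14\tr w^2$. The second equals $\frac14|\tr\mathcal A|^2$ at
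$q=0$. Its disconnected part is a coherent spike fixed by the mean density of
states per length, $\rho(E)$. Its connected part is the forward peak, with
contrast
\begin{equation}\label{contrast}
\mathcal K(t)=\frac{\int dE\,dE'\,w(E)w(E')e^{-i(E-E')t}R(E,E')}
{\int dE\,\rho(E)w(E)^2}.
\end{equation}
Here $R$ is the covariance of the level density, per length. It does not depend
on $g_f$, and we compute it in all ten classes.

{\it Mapping to a symmetric space:---}At imaginary energy $i\eta$, $\eta>0$, the
wave equation is $\psi'=(\eta\Sigma+V)\psi$. It implies
$(\psi^\dagger\Sigma\psi)'=2\eta\,\psi^\dagger\psi$. Let the $2N\times N$ matrix
$\Psi$ span the solutions that are square integrable at $-\infty$. Then
$G=\Psi^\dagger\Sigma\Psi$ is positive. Conversely, any $N$ solutions with $G>0$
for all $x$ span this space, because
$2\eta\int_{-\infty}^x\Psi^\dagger\Psi\le G(x)$.

The matrix $Y=2\Psi G^{-1}\Psi^\dagger\Sigma-1$ depends only on the disorder to
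the left of $x$. It satisfies $Y^2=1$, $Y^\dagger=\Sigma Y\Sigma$ and
$\Sigma Y>0$. Differentiation gives
\begin{align}
Y'&=[V,Y]+\eta(\Sigma-Y\Sigma Y)\nonumber\\
&=\big[V+\tfrac\eta2[\Sigma,Y],\,Y\big],\label{Y}\\
\tfrac12(\ln\det G)'&=U\equiv\tfrac\eta2\tr\Sigma Y .\label{U}
\end{align}
Thus $Y$ moves on the symmetric space $\mathcal O=\{\gamma\Sigma\gamma^{-1}\}$,
where $\gamma$ runs over the group generated by $\mathfrak g$. This is
consistent because each symmetry multiplies $iY$ and $i\Sigma$ by the same sign,
so that $[\Sigma,Y]\in\mathfrak p$ on $\mathcal O$.

By the Thouless formula~\cite{Thouless}, $\Lambda(\eta)=\int_0^LU\,dx$ equals
$\frac12\sum_n\ln(\eta^2+E_n^2)$, up to boundary terms and terms that are
deterministic or independent of $\eta$. Hence
\begin{equation}\label{Omega}
\Omega(\eta_1,\eta_2)=\lim_{L\to\infty}\frac1L\Cov[\Lambda(\eta_1),\Lambda(\eta_2)]
\end{equation}
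obeys
\begin{equation}\label{OmegaR}
\partial_{\eta_1}\partial_{\eta_2}\Omega=\int
\frac{\eta_1\eta_2\,R(E,E')\,dE\,dE'}{(\eta_1^2+E^2)(\eta_2^2+E'^2)} .
\end{equation}
In the Wigner--Dyson classes $R$ depends only on $E-E'$. In the other seven it
is even in each argument. In either case $\Omega$ determines $R$.

{\it Reversibility:---}Define gradients on $\mathcal O$ by
$\delta\phi=(\nabla\phi,X)$ for $\delta Y=[X,Y]$. Then
$\nabla U=-\eta[\Sigma,Y]$. In the chiral classes there is also a function
$\chi$ with $\nabla\chi=2\tau$, since $\tau$ is central and orthogonal to
$\mathfrak k$. With $\phi=\nu\chi-U/g$, Eq.~\eqref{Y} becomes
\[
Y'=[\mathcal X,Y],\qquad \mathcal X=(V-m\tau)+\tfrac g2\nabla\phi .
\]

Omit the gradient term for a moment, and distribute $Y(0)$ with the invariant
measure $\mu$ of $\mathcal O$. The flow preserves $\mu$ and the noise is
symmetric. The path measure on $[0,L]$ is therefore invariant under the reversal
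$x\to L-x$, $\mathcal X\to-\mathcal X$. Restoring the gradient multiplies this
measure by the Girsanov factor
\[
\exp\Big\{\tfrac12\phi(Y(L))-\tfrac12\phi(Y(0))-\int_0^Lv(Y)\,dx\Big\}.
\]
The function $v$ collects $\frac g8(\nabla\phi,\nabla\phi)$ and the It\^o
correction, and depends on $Y$ alone. An initial weight $e^{\phi(Y(0))}$ makes
the exponent symmetric under reversal again. It follows that $Y$ is reversible,
with stationary law
\begin{equation}\label{pi}
d\pi_{\eta,\nu}\propto\exp\Big(\nu\chi-\frac{\eta}{2g}\tr\Sigma Y\Big)\,d\mu(Y).
\end{equation}
This law is known~\cite{absorbing,Titov,Grabsch}.

What we need in addition is the disorder $\hat V$ that drives the reversed
process. From $-\mathcal X=\hat V+\frac\eta2[\Sigma,Y]$ we find
$\hat V=-\tilde V$, where
\begin{equation}\label{Vt}
\tilde V=V+\eta[\Sigma,Y].
\end{equation}
The original noise to the right of a point $x$ is independent of $Y(x)$.
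Reversing this statement gives the key property: {\it $\tilde V$ is again white
noise, with $\nu\to-\nu$, and its restriction to the left of $x$ is independent
of $Y(x)$.}

{\it Two energies:---}Let $Y_j$, $U_j$ belong to the disorder $V$ and the energy
$i\eta_j$. Build $\tilde V$ from $Y_1$. Let $\tilde\Psi$, $\tilde G$, $\tilde Y$,
$\tilde U$ belong to $\tilde V$ and the \emph{second} energy. By the key
property, $\tilde Y(x)$ has the law $\pi_{\eta_2,-\nu}$, and for $x\le0$ it is
independent of $Y_1(0)$.

The matrix $T=\eta_2+\eta_1Y_1$ obeys
\[
T'+T(\eta_2\Sigma+\tilde V)=(\eta_2\Sigma+V)T .
\]
Indeed, the terms of order $\eta_2^2$ agree trivially, those of order $\eta_2$
by Eq.~\eqref{Vt}, and the rest by Eq.~\eqref{Y}. So $T\tilde\Psi$ solves the
original wave equation at $\eta_2$. Its matrix $G$ is
\[
G_2=(\eta_1^2+\eta_2^2)\,\tilde G
+2\eta_1\eta_2\,\tilde\Psi^\dagger\Sigma Y_1\tilde\Psi>0 ,
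\]
so it spans the square integrable solutions.

To compare determinants, pass at a given $x$ to a frame in which
$\tilde Y=\Sigma$. There $Y_1$ has a positive diagonal block $c$, a negative one
$-c'$, and off-diagonal blocks $b$ and $-b^\dagger$. From $Y_1^2=1$ we get
$c^2=1+bb^\dagger$ and $c'^2=1+b^\dagger b$, so $c$ and $c'$ have the same
spectrum. Put $M=\eta_1Y_1+\eta_2\tilde Y$. Its square is block diagonal, with
blocks $\eta_1^2+\eta_2^2+2\eta_1\eta_2c$ and
$\eta_1^2+\eta_2^2+2\eta_1\eta_2c'$. The first is similar to
$\tilde G^{-1}G_2$. Therefore $\det G_2/\det\tilde G=|\det M|$, and
Eq.~\eqref{U} yields the conservation law
\begin{equation}\label{cons}
U_2=\tilde U+\tfrac12\big(\ln|\det M|\big)' .
\end{equation}

By stationarity,
\[
\Omega=\int_{-\infty}^0dx\,\Cov[U_1(0),U_2(x)]+(1\leftrightarrow2).
\]
Insert Eq.~\eqref{cons}. The term $\tilde U(x)$ drops out, because it is
independent of $U_1(0)$. The derivative leaves $\frac12\Cov[U_1,\ln|\det M|]$ at
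$x=0$. The contribution from $x\to-\infty$ vanishes, since all quantities are
functionals of white noise with finite variance, and white noise is mixing.

In the term $(1\leftrightarrow2)$ the roles of $\nu$ and $-\nu$ are exchanged.
The map $Y\to\Sigma Y\Sigma$ exchanges them back and changes neither $U$ nor
$\det M$. Both terms are thus averages over the same pair of \emph{independent}
matrices, and
\[
\Omega=\tfrac12\Cov\big[U_1+\tilde U,\ \ln|\det M|\big].
\]
Finally, apply $\mathcal D=\eta_1\partial_{\eta_1}+\eta_2\partial_{\eta_2}$ to
$\langle\ln|\det M|\rangle$. Acting on the weights~\eqref{pi} it gives
$-2\Omega/g$, and acting on $M$ it gives $2N$. We arrive at our main result,
\begin{equation}\label{main}
\boxed{\;\Omega=gN-\frac g2\,\mathcal D\,
\big\langle\ln|\det(\eta_1Y+\eta_2\tilde Y)|\big\rangle ,\;}
\end{equation}
where $Y$ and $\tilde Y$ are drawn independently from $\pi_{\eta_1,\nu}$ and
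$\pi_{\eta_2,-\nu}$. Equation~\eqref{main} reduces the spectral correlations of
the infinite wire to a finite dimensional integral. It holds in all ten classes,
for every $N$, $\nu$, $\eta_1$ and $\eta_2$.

{\it Chiral unitary wires:---}In class AIII the integral can be carried further.
In the sublattice basis, $\Sigma$ exchanges the sublattices,
$\tau=\mathrm{diag}(1,-1)$, and $V=\mathrm{diag}(W,-W^\dagger)$ with $W$ a
complex $N\times N$ matrix. The topological transitions lie at
$\nu=N-1,N-3,\dots,1-N$~\cite{BMSA}. Here
\[
Y=\begin{pmatrix}0&Z\\Z^{-1}&0\end{pmatrix},\quad Z>0,\quad \chi=\ln\det Z,
\]
and $d\mu=\det Z^{-N}dZ$. The matrices $A=\eta_1Z$ and $B=\eta_2\tilde Z$ have
the densities $p_{\eta_1,\nu}$ and $p_{\eta_2,-\nu}$, where
\[
p_{\eta,\nu}(A)\propto\det A^{\nu-N}e^{-\tr(A+\eta^2A^{-1})/2g}.
\]
The determinant in Eq.~\eqref{main} splits into $\det(A+B)$ and the same
expression with $Z$ and $\tilde Z$ inverted. Inversion flips the sign of $\nu$.
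So we need $\langle\ln\det(A+B)\rangle$ at $\pm\nu$.

Put $u=\sqrt{1+y}$. Let $F^\nu_a(y;\eta)$, $a=0,\dots,N-1$, be the linear
combinations of the $N$ functions
\begin{equation}\label{span}
u^{k-\nu}K_{\nu-k}(\eta u/g),\qquad k=0,\dots,N-1,
\end{equation}
that are normalized by $F_a^\nu=y^a+O(y^N)$. For a positive matrix $\Theta$ with
eigenvalues $y_i$,
\begin{equation}\label{LT}
\big\langle e^{-\tr\Theta A/2g}\big\rangle
=\frac{\det[F^\nu_a(y_i;\eta_1)]}{\det[y_i^a]} .
\end{equation}
To see this, do the angular integral with the Harish-Chandra--Itzykson--Zuber
formula and the eigenvalue integral with Andr\'eief's identity~\cite{Forrester}.
The entries of the resulting determinant are
\[
\int_0^\infty\!db\,b^{p-1}e^{-(u^2b+\eta^2/b)/2g}=2(\eta/u)^pK_p(\eta u/g),
\]
with $p=\nu-k$. The normalization follows from $\Theta\to0$.

For $\mathrm{Re}\,\epsilon>N-1$,
\begin{equation}\label{gamma}
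\det(A+B)^{-\epsilon}\propto\int_{\Theta>0}\!d\Theta\,
\det\Theta^{\epsilon-N}e^{-\tr\Theta(A+B)/2g},
\end{equation}
with a factor independent of $\eta_{1,2}$. After averaging, the Jacobian of
$\Theta$ cancels the denominators of Eq.~\eqref{LT}. Andr\'eief's identity then
gives $\langle\det(A+B)^{-\epsilon}\rangle\propto\det Q$, where
\[
Q_{ab}=\int_0^\infty\!dy\,y^{\epsilon-N}F_a^\nu(y;\eta_1)F_b^{-\nu}(y;\eta_2).
\]
We continue this to $\epsilon\to0$. The coefficient of $y^{N-1}$ in $F_aF_b$ is
$\delta_{a+b,N-1}$, so
$Q_{ab}=\delta_{a+b,N-1}/\epsilon+Q^{(0)}_{ab}+O(\epsilon)$. Expanding
$\ln\det Q$ to first order,
\[
\langle\ln\det(A+B)\rangle=\mathrm{const}-\sum_aQ^{(0)}_{a,N-1-a}.
\]
The finite part $Q^{(0)}$ differs from the integral at $\epsilon=0$ by a
subtraction that does not depend on $\eta_{1,2}$. Hence
\begin{align}
\Omega=gN+\frac g2\sum_\pm\int_0^\infty\frac{dy}{y^N}\,\mathcal D\sum_{a=0}^{N-1}
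&F_a^{\pm\nu}(y;\eta_1)\nonumber\\[-4pt]
\times\,&F_{N-1-a}^{\mp\nu}(y;\eta_2).\label{AIII}
\end{align}

This expression is analytic for $\mathrm{Re}\,\eta_j>0$. Its denominators are
the Wronskians of the functions~\eqref{span}, which cannot vanish there because
their logarithmic derivatives give the analytic function $\langle U\rangle$.
The number of levels in $(0,E)$ is
$n(E)=-\pi^{-1}\mathrm{Im}\,\Lambda(-iE+0)$. Taking the discontinuity in both
variables, we obtain
\begin{align}
\frac{\Cov[n(E_1),n(E_2)]}L=\frac{g\,\mathcal D}{2\pi^2}&\sum_{\pm,a}
\int_0^\infty\!\frac{dy}{y^N}\,\mathrm{Im}F_a^{\pm\nu}(y;-iE_1)\nonumber\\
&\times\mathrm{Im}F_{N-1-a}^{\mp\nu}(y;-iE_2),\label{nn}
\end{align}
now with $\mathcal D=E_1\partial_{E_1}+E_2\partial_{E_2}$. The integral converges
absolutely, as $\int^\infty du/u^2$. The mixed derivative of Eq.~\eqref{nn} is
$R(E_1,E_2)$, and Eq.~\eqref{contrast} then gives the peak at all times.

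{\it The unitary crossover as a special case:---}At $\nu=\pm\frac12$ the Bessel
functions are elementary. The functions~\eqref{span} span
$e^{-\eta u/g}u^{-\nu-1/2}$ times the polynomials in $u$ of degree below $N$.
Their Wronskian is $e^{-N\eta/g}$ times a power of $\eta$. Thus
$\langle U\rangle=N\eta+\mathrm{const}$, and $\rho=N/\pi$ is flat. The right hand
side of Eq.~\eqref{LT} becomes
\[
\prod_ie^{-\eta(u_i-1)/g}u_i^{-\nu-1/2}\prod_{i<j}\frac2{u_i+u_j}.
\]
Insert this into Eq.~\eqref{gamma} and substitute $u_i=1+gx_i/s$, where
$s=\eta_1+\eta_2$. The result is
\[
\langle\det(A+B)^{-\epsilon}\rangle\propto s^{-N\epsilon}
\big\langle\det(1+gX/2s)^{\epsilon-N}\big\rangle_\epsilon ,
\]
where $\langle\cdots\rangle_a$ is the average over positive matrices $X$ with
weight $\det X^{a-N}e^{-\tr X}$.

The function $\langle\det(1+\kappa X)^{-b}\rangle_a$ is entire in $a$ and
$b$~\cite{FK}. It is also symmetric in them, since for $a,b>N-1$ it is the
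average of $e^{-\kappa\tr XX'}$ over two independent such matrices. Exchanging
$a=\epsilon$ with $b=N-\epsilon$ and expanding in $\epsilon$ gives
\[
\langle\ln\det(A+B)\rangle=\langle\ln\det(s+gX/2)\rangle_N+\mathrm{const},
\]
and therefore $\Omega=g\langle\tr[gX/(gX+2s)]\rangle_N$.

This depends on $s$ alone, so $R=R_0(E-E')+R_0(E+E')$. For a filter at $E\ne0$
that is broad compared with $1/t$, the contrast is
$\mathcal K(t)=\rho^{-1}\int d\omega\,e^{-i\omega t}R_0(\omega)$. In these terms
Eq.~\eqref{OmegaR} reads
$\partial_s^2\Omega=2N\int_0^\infty dt\,e^{-st}\mathcal K(t)$. Consequently
\[
\mathcal K(t)=\frac{r^2}N\big\langle\tr Xe^{-rX}\big\rangle_N,\qquad r=gt/2 .
\]
For $N\to\infty$ at fixed $z=2N/r$, the eigenvalue density of $X$ may be replaced
by its hard edge limit $N[J_0^2+J_1^2](2\sqrt{Nx})$~\cite{Forrester}. Weber's
integral, $\int_0^\infty dx\,e^{-rx}J_n^2(2\sqrt{Nx})=e^{-z}I_n(z)/r$, then
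yields
\[
\mathcal K=\partial_z\big\{ze^{-z}[I_0(z)+I_1(z)]\big\}=e^{-z}I_0(z).
\]
This is Eq.~\eqref{known}, with $t_H=2N/g$. The diffusion constant of the wire is
$D=1/(2Ng)$, so $t_H=(2\pi\rho)^2D$, exactly as defined in Ref.~\cite{MMA}. The
agreement involves no adjustable parameter.

{\it Long times at the critical point:---}We now take $N=1$ and $\nu=0$. The
product in Eq.~\eqref{AIII} is then
$\prod_jK_0(\eta_ju/g)/K_0(\eta_j/g)$. We consider $|\eta_j|\ll g$ and neglect
powers of $\eta_j/g$, but keep all logarithms. Put
$\ell_j=\ln(2g/\eta_j)-\gamma_E\simeq K_0(\eta_j/g)$, where $\gamma_E$ is Euler's
constant. Also put $\ell=(\ell_1+\ell_2)/2$ and $d=\ell_2-\ell_1$, so that
$\mathcal D=-\partial_\ell$.

Split the measure as $dy/y=2du/u+2du/[u(u^2-1)]$. The second piece contributes a
polynomial $c_0\ell_1\ell_2+c_1\ell+c_2$ to the integral of the numerator. The
first contributes
\[
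\mathcal J=2\int_1^\infty\frac{du}uK_0(\eta_1u/g)K_0(\eta_2u/g).
\]
Scaling $u$ shows that $\partial_\ell\mathcal J=2\ell_1\ell_2$. Bessel's equation,
together with
$\int_0^\infty du\,uK_0(au)K_0(bu)=\ln(a/b)/(a^2-b^2)$, gives
$\partial_{\ell_1}^2\mathcal J=d(1+\coth d)$. It follows that
$\mathcal J=\frac23\ell^3-\frac12\ell d^2+h(d)$, with $h$ even and
$h''=d\coth d$. Absorbing $c_2$ into $h$,
\begin{equation}\label{small}
\frac\Omega g=\frac{2\ell}{(\ell_1\ell_2)^2}
\Big[\frac23\ell^3-\frac12\ell d^2+h(d)\Big]-1+\dots
\end{equation}
The omitted terms are $O(\ell_j^{-2})$ and depend on one energy only, so they do
not enter $R$. For $\eta_1=\eta_2\to0$ we find $\Omega\to g/3$, in agreement with
Ref.~\cite{Ramola}.

At real energies $\ell_j=\Gamma_j\pm i\pi/2$, with
$\Gamma_j\simeq\ln(g/E_j)\gg1$. The covariance of the level density in the
variables $\Gamma_j$ is
\[
\hat R=-\frac1{4\pi^2}\Delta_1\Delta_2\,\partial_{\ell_1}\partial_{\ell_2}\Omega ,
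\]
where $\Delta_j$ is the difference between the two signs. The poles of $h''$ at
$d=\pm i\pi$ give $\Delta_1\Delta_2h''=2\pi^2\delta(\Gamma_1-\Gamma_2)$. Apart
from this delta function, the term containing $h$ contributes only
$O(\Gamma^{-5})$, times an integrable logarithm, in the region $|d|\lesssim1$.

Outside that region we may set $h\simeq|d|^3/6$. In the remaining smooth terms we
may replace $\Delta_j$ by $i\pi\partial_{\Gamma_j}$. Then
$\Omega\simeq g(2\lambda-\lambda^2)/3$, where
$\lambda=\Gamma_{\min}/\Gamma_{\max}$, and
$\frac14\partial_{\Gamma_1}^2\partial_{\Gamma_2}^2\Omega=-g/\Gamma_{\max}^4$. To
leading order in $1/\Gamma$,
\begin{equation}\label{Rhat}
\hat R(\Gamma_1,\Gamma_2)=\frac g{\Gamma_1^3}\,\delta(\Gamma_1-\Gamma_2)
-\frac g{\Gamma_{\max}^4}.
\end{equation}
The weight of the delta function must equal the mean level density. It does, as
Dyson's law $\langle n\rangle/L=g/(2\Gamma^2)$~\cite{Dyson} shows. The second
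term is a repulsion between levels whose energies differ by orders of magnitude.

Let the filter pass all energies $|E|<E_0$, so that
$\tr\mathcal A=2\sum_{0<E_n<E_0}\cos E_nt$. Put $\Gamma_0=\ln(g/E_0)$ and
$\Gamma_t=\ln(gt)$, and let both grow at a fixed ratio. For $\Gamma>\Gamma_t$ the
cosine equals one. For $\Gamma<\Gamma_t$ it oscillates rapidly, so it averages to
zero against the smooth part of $\hat R$, while its square averages to $\frac12$.

For $\Gamma_t>\Gamma_0$ the numerator of Eq.~\eqref{contrast} is therefore
\[
4g\Big(\frac1{2\Gamma_t^2}-\frac1{3\Gamma_t^2}\Big)
+2g\Big(\frac1{2\Gamma_0^2}-\frac1{2\Gamma_t^2}\Big).
\]
For $\Gamma_t<\Gamma_0$ only the first bracket is present, with $\Gamma_t$
replaced by $\Gamma_0$. The denominator is $g/\Gamma_0^2$. We obtain
\begin{equation}\label{crit}
\mathcal K(t)=\begin{cases}
\dfrac23, & \Gamma_t<\Gamma_0,\\[8pt]
1-\dfrac13\Big[\dfrac{\ln(g/E_0)}{\ln(gt)}\Big]^2, & \Gamma_t>\Gamma_0 .
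\end{cases}
\end{equation}
The initial value is the ratio of the variance of $n(E_0)$ to its mean, $1/3$,
doubled by the symmetry of the spectrum. The contrast is similarly tied to the
level compressibility at the three dimensional Anderson
transition~\cite{Ghosh}.

{\it Discussion:---}Equation~\eqref{main} extends the exact theory of the forward
peak, and of two-level correlations in wires, from three symmetry classes to ten.
It needs neither many channels nor a small energy difference. In the chiral
unitary class one formula, Eq.~\eqref{AIII}, covers the known
crossover~\eqref{known}, the localized topological phases, and the transitions
between them. The peak distinguishes these situations sharply. The deficit
$1-\mathcal K$ decays as $2t_H/t$ in Eq.~\eqref{known}, but only as $1/\ln^2t$ in
Eq.~\eqref{crit}. The latter has the same time scaling as Sinai
diffusion~\cite{Sinai}, and it is visible in a momentum distribution.

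The limits of the result are as follows. It is exact for isotropic white noise
and infinite length. We have derived the link to the momentum distribution for
strong forward scattering in classes A, AI, AII and AIII, and at $q=0$ only. We
have reduced Eq.~\eqref{main} to a single integral only in class AIII, and have
extracted the critical asymptotics only for $N=1$. For larger $N$ they are
contained in Eq.~\eqref{nn} and remain to be worked out.

\end{document}
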